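\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{coroll}[theo]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ho}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Houghton's groups and products of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Houghton's group $\ho_n$ consists of the permutations of $n$ discrete rays
which translate each ray far from its origin. Lee proved that $\ho_n$ acts
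properly and semi-simply on an $n$-dimensional CAT(0) cubical complex $X_n$,
cocompactly on the level sets of a Morse function. We give a short proof. The
complex $X_n$ lies in a product of $n$ trees, and it is closed under medians
because any two majorities among three vertices have a common member. We also
give short derivations of the finiteness properties, the finite presentations
and the exponential isoperimetric inequalities of $\ho_n$.
\end{abstract}

\maketitle

\section{Introduction}

Actions on trees are a basic link between the algebra of a group and its
geometry. By Stallings \cite{Stallings}, a finitely generated group with more
than one end splits over a finite subgroup, and so acts on a tree. Sageev
\cite{Sageev} found the analogue for ends relative to a subgroup. There the tree
is replaced by a \emph{cubing}, that is, a CAT(0) cubical complex. The easiest
cubings to recognize, after trees themselves, are products of trees.

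This paper uses such a product to study the groups $\ho_n$ introduced by
Houghton \cite{Houghton}. Brown \cite{Brown} found their finiteness properties
using an infinite dimensional complex built from a monoid $\M_n\supset\ho_n$. Lee
\cite{Lee} replaced it by a cubical complex with vertex set $\M_n$. Our purpose
is to give a simpler proof of Lee's main theorem.

\begin{theo}\label{A}
Let $n\geq1$. There are a cubing $X_n$ of dimension $n$, a Morse function
$h:X_n\to\R_{\geq0}$, and an isometric action of $\ho_n$ on $X_n$ such that
\begin{enumerate}
\item the action preserves $h$;
\item the action is proper;
\item the action is cocompact on each level set $h^{-1}(r)$, but not on $X_n$;
\item every element of $\ho_n$ is semi-simple.
\end{enumerate}
\end{theo}

Lee shows that $X_n$ is CAT(0) in two ways, by checking simple connectivity and
Gromov's link condition, and by showing that the $1$-skeleton is a median graph.
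Both rest on a calculus of least upper bounds and greatest lower bounds in
$\M_n$. Farley and Hughes \cite{FH} describe $\ho_n$ as a braided diagram group,
which gives a proper action on a cubing through Farley's general theory
\cite{Farley}. For the surface analogues of $X_n$, the proofs in
\cite{Abadie,TW} again combine simple connectivity with an analysis of local
configurations of cubes.

We keep Lee's complex but read its vertices one ray at a time. The restrictions
of the elements of $\M_n$ to the $i^{th}$ ray lie in a tree $T_i$, whose edges
delete the first term of a sequence. Then $\M_n$ is the set of pairwise disjoint
$n$-tuples in $T_1\times\cdots\times T_n$. The median of three sequences in $T_i$
is a tail of at least two of them. So any two coordinates of the median of three
tuples are tails of coordinates of one and the same tuple, and hence are
disjoint. This is the heart of the proof. It needs no calculus of bounds, no
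homotopies of loops and no links. The only outside result used for
Theorem~\ref{A} is the general fact, also used by Lee, that median graphs are the
$1$-skeleta of cubings.

Median subsets of products of trees are familiar, for example from Guirardel's
core \cite{Guirardel}, and so is the principle that majority vote preserves
conditions on pairs of coordinates. What appears to be new is the description of
$X_n$ in these terms and the resulting proof. As in \cite{Lee}, Brown's theorem
follows.

\begin{coroll}\label{B}
If $n\geq2$ then $\ho_n$ has type $F\!P_{n-1}$ and does not have type $F\!P_n$.
If $n\geq3$ then $\ho_n$ is finitely presented.
\end{coroll}

Two further results are proved in \cite{Lee}; the first is due to Johnson
\cite{Johnson} when $n=3$. They are independent of Theorem~\ref{A}. For
completeness, Section~\ref{sec:iso} obtains both from a single rewriting
argument. We write $g^f=f^{-1}gf$ and $[g,f]=gfg^{-1}f^{-1}$.

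\begin{theo}\label{C}
For $n\geq3$, $\ho_n$ has a presentation with generators
$g_1,\dots,g_{n-1},\alpha$ and relations
\[
\alpha^2=(\alpha\alpha^{g_1})^3=[\alpha,\alpha^{g_1^2}]=1,\qquad
[g_i,g_j]=\alpha,\qquad \alpha^{g_i^{-1}}=\alpha^{g_j^{-1}}\qquad(i\neq j).
\]
\end{theo}

\begin{theo}\label{D}
For $n\geq3$, the Dehn function of $\ho_n$ satisfies
$\delta_{\ho_n}(x)\preccurlyeq e^x$.
\end{theo}

For $n=3$, Douglas and Mghirbi have recently given a polynomial bound by a
different method; see \cite[Proposition A.3]{DM}.

\section{Houghton's groups $\ho_n$}

\subsection{Definition of $\ho_n$ and $\M_n$}
Fix $n\geq1$. Let $\N=\{1,2,\dots\}$ and $Y_n=\{1,\dots,n\}\times\N$. Maps of
$Y_n$ act on the right.

\begin{definition}[\textbf{Eventual translations}]
A map $v:Y_n\to Y_n$ is an \emph{eventual translation} if there is a vector
$\varphi(v)=(m_1,\dots,m_n)\in\Z^n$ such that $(i,p)v=(i,p+m_i)$ for all $i$ and
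all large $p$. Its \emph{height} is $h(v)=\sum m_i$. The injective eventual
translations form the monoid $\M_n$, and the bijective ones form
\emph{Houghton's group} $\ho_n$.
\end{definition}

\subsection{Orbits of $\ho_n$ in $\M_n$}

\begin{lemma}\label{count}
The image of $v\in\M_n$ misses exactly $h(v)$ points. In particular $h\geq0$ on
$\M_n$ and $h=0$ on $\ho_n$. If $v,w\in\M_n$ both have height $k$, then exactly
$k!$ elements $g\in\ho_n$ satisfy $vg=w$.
\end{lemma}

\begin{proof}
For large $r$, $v$ maps $\{(i,p):p>r\}$ onto $\{(i,p):p>r+m_i\}$. It therefore
injects the remaining $nr$ points into the remaining $nr+h(v)$ points.

The equation $vg=w$ says that $g=v^{-1}w$ on the image of $v$. The permutations
with this property correspond to the bijections from the $k$ points missed by $v$
to the $k$ points missed by $w$. All of them are eventual translations, since the
image of $v$ is cofinite.
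\end{proof}

\section{A cubing for $\ho_n$}

\subsection{Definition of the cubing $X_n$}

\begin{definition}[\textbf{The trees $T_i$}]
An \emph{$i$-thread} is a sequence $a=(a_1,a_2,\dots)$ of distinct points of
$Y_n$ such that, for some $m\in\Z$, we have $a_p=(i,p+m)$ for all large $p$. We
call $m$ the \emph{level} of $a$. Let $T_i$ be the graph whose vertices are the
$i$-threads, with an edge going \emph{up} from each $(a_1,a_2,\dots)$ to
$(a_2,a_3,\dots)$. Write $a\leq b$ if $b$ is a tail of $a$, allowing $b=a$.
\end{definition}

Going up an edge raises the level by $1$.

\begin{lemma}\label{tree}
$T_i$ is a tree. Every vertex $c$ on the geodesic $[a,b]$ satisfies $c\geq a$ or
$c\geq b$.
\end{lemma}

\begin{proof}
Any two $i$-threads have a common tail, so $T_i$ is connected. Only one edge goes
up from each vertex. Hence there is no cycle, as its lowest vertex would have two
such edges. For the same reason a geodesic cannot go down and then up. So $[a,b]$
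consists of an ascending path from $a$ followed by a descending path to $b$.
\end{proof}

Let $P=T_1\times\cdots\times T_n$, with its product cubical structure and the
coordinatewise order on vertices. Record $v\in\M_n$ by its $n$ threads
$v_i=((i,1)v,(i,2)v,\dots)$. This identifies $\M_n$ with the set of vertices of
$P$ whose coordinates are \emph{pairwise disjoint}, meaning that no two have a
term in common. Tails of disjoint threads are disjoint, so
\begin{equation}\label{up}
u\in\M_n\ \text{ and }\ v\geq u\quad\Longrightarrow\quad v\in\M_n.
\end{equation}

\begin{definition}[\textbf{The complex $X_n$}]
Let $X_n$ be the union of the cubes of $P$ all of whose vertices lie in $\M_n$.
Give it the path metric in which each cube is a unit Euclidean cube. Let $\C_n$
be its $1$-skeleton.
\end{definition}

By \eqref{up}, a cube of $P$ lies in $X_n$ as soon as its bottom vertex does. In
particular $X_n$ contains the \emph{orthant} $\Or\cong[0,\infty)^n$ spanned by
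the vertices above the identity map. Hence $\dim X_n=n$.

\subsection{$\C_n$ is a median graph}
A connected graph is \emph{median} if, for any three vertices, exactly one vertex
lies on a geodesic between each two of them. A tree is median. Distance in the
graph $P^{(1)}$ is the sum of the distances in the factors, so $P^{(1)}$ is
median, and its medians are computed coordinatewise.

\begin{theorem}\label{median}
$\C_n$ is a median graph.
\end{theorem}

\begin{proof}
It suffices to show that $\C_n$ is isometrically embedded in $P^{(1)}$ and closed
under medians.

Let $u,v\in\M_n$, and let $z_i$ be the highest vertex of $[u_i,v_i]$. Go up from
$u$ to $z=(z_1,\dots,z_n)$, one edge at a time, and then down to $v$. This is a
geodesic of $P^{(1)}$, and it stays in $\C_n$ by \eqref{up}.

Let $\mu$ be the median in $P^{(1)}$ of $u,v,w\in\M_n$. The thread $\mu_i$ lies
on $[u_i,v_i]$, $[v_i,w_i]$ and $[w_i,u_i]$. By Lemma~\ref{tree} it is a tail of
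at least two of $u_i,v_i,w_i$. For $j\neq i$, likewise, $\mu_j$ is a tail of at
least two of $u_j,v_j,w_j$. So one of the three vertices, say $u$, satisfies both
$\mu_i\geq u_i$ and $\mu_j\geq u_j$. Since $u_i$ and $u_j$ are disjoint, so are
$\mu_i$ and $\mu_j$. Thus $\mu\in\M_n$.
\end{proof}

\subsection{$X_n$ is CAT(0)}

\begin{theorem}[{\cite[Theorem 6.1]{Chepoi}}; see also \cite{Roller}]\label{chepoi}
In a median graph, fill in every subgraph isomorphic to the $1$-skeleton of a
cube by a unit Euclidean cube. The resulting complex is CAT(0).
\end{theorem}

\begin{corollary}\label{cat}
$X_n$ is a cubing.
\end{corollary}

\begin{proof}
We check that $X_n$ is the filling of $\C_n$. Since the factors are trees, a
$4$-cycle in $P^{(1)}$ alternates between two factors and bounds a product of two
edges. So in a subgraph of $\C_n$ isomorphic to the $1$-skeleton of a $k$-cube,
the edges at a vertex lie in different factors, and parallel edges project to the
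same edge of the same tree. The subgraph is therefore the $1$-skeleton of a
product of $k$ edges, which is a cube of $X_n$.
\end{proof}

The edges of $\C_n$ are those of Lee's Cayley graph of $\M_n$, so $X_n$ is
exactly the complex of \cite{Lee}.

\subsection{Properties of the action of $\ho_n$ on $X_n$}
Extend the level linearly over the edges of each $T_i$. The $n$ levels define a
map $\varphi:X_n\to\R^n$ which extends $\varphi:\M_n\to\Z^n$. (Its coordinates
are also used in \cite{Zaremsky}.) This map is an isometry on each cube, and it
identifies $\Or$ with the convex set $[0,\infty)^n$. Hence, for the Euclidean
norm,
\begin{equation}\label{lip}
d(x,y)\geq\|\varphi(x)-\varphi(y)\|\quad\text{for all }x,y\in X_n,
\quad\text{with equality if }x,y\in\Or.
\end{equation}
Let $h:X_n\to\R$ be the sum of the coordinates of $\varphi$. It is affine on
cubes, non-constant on edges and integer valued on vertices, so it is a
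\emph{Morse function} in the sense of \cite{BB}. By Lemma~\ref{count}, $h\geq0$.

Recall that an isometry $g$ is \emph{semi-simple} if $x\mapsto d(x,xg)$ attains
its infimum.

\begin{proof}[Proof of Theorem~\ref{A}]
We have constructed the $n$-dimensional cubing $X_n$ and the Morse function $h$.

\textbf{Height-preserving isometries.}
Apply $g\in\ho_n$ to threads term by term. This takes $i$-threads to $i$-threads,
commutes with deleting the first term, and preserves disjointness. So $\ho_n$
acts on $X_n$ by cubical automorphisms, hence by isometries, and
\begin{equation}\label{equiv}
\varphi(xg)=\varphi(x)+\varphi(g).
\end{equation}
Since $h(g)=0$, the action preserves $h$.

\textbf{Proper action.}
A vertex of height $k$ has $n$ neighbors above it. It has $nk$ neighbors below
it, obtained by putting one of its $k$ missed points in front of one of its $n$
threads. So $X_n$ is locally finite. Vertex stabilizers are finite by
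Lemma~\ref{count}, so the action is proper.

\textbf{Cocompactness.}
By Lemma~\ref{count}, the vertices of each height form one orbit. So the cubes
with bottom vertex of height at most $r$ fall into finitely many orbits. They
cover the closed invariant set $h^{-1}(r)$, which is therefore cocompact. The
action on $X_n$ is not cocompact, because $h$ is continuous, invariant and
unbounded.

\textbf{Semi-simple action.}
Let $g\in\ho_n$ and $\varphi(g)=(m_1,\dots,m_n)$. By \eqref{lip} and
\eqref{equiv}, $d(x,xg)\geq\|\varphi(g)\|$ for all $x\in X_n$. Choose $r\in\N$
such that $(i,p)g=(i,p+m_i)$ whenever $p>r$, and let $v$ be the vertex
$(i,p)\mapsto(i,p+r)$. Then $vg$ is the vertex $(i,p)\mapsto(i,p+r+m_i)$. Both
lie in $\Or$, so $d(v,vg)=\|\varphi(g)\|$ by \eqref{lip}.
\end{proof}

The last step also gives the translation length $\|\varphi(g)\|$, which was
computed in \cite{Lee}.

\subsection{Finiteness properties of $\ho_n$}
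This subsection follows Brown and Lee. Let $L_{n,k}$ be the simplicial complex
with vertex set $\{1,\dots,n\}\times\{1,\dots,k\}$, whose simplices are the sets
with distinct first coordinates and distinct second coordinates. A cube
descending from a vertex of height $k$ is given by putting distinct missed points
in front of distinct threads. So the descending link of that vertex is $L_{n,k}$.

\begin{lemma}\label{chess}
If $k\geq2n-1$ then $L_{n,k}$ is $(n-2)$-connected. If $k\geq2n$ then it is
homotopy equivalent to a non-trivial bouquet of $(n-1)$-spheres.
\end{lemma}

\begin{proof}
We induct on $n$; for $n=1$ the complex is non-empty. For $n\geq2$, start from
the star of $(1,1)$, which is contractible. Adding each vertex $(1,y)$, $y\geq2$,
cones off a copy of $L_{n-1,k-2}$. Then adding each vertex $(i,1)$, $i\geq2$,
cones off a copy of $L_{n-1,k-1}$. These copies are $(n-3)$-connected by
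induction, so $(n-2)$-connectivity is preserved.

As $\dim L_{n,k}=n-1$, the complex is a bouquet of $(n-1)$-spheres up to
homotopy. If $k\geq2n$, the vertices $(i,2i-1)$ and $(i,2i)$, $1\leq i\leq n$,
span a sphere of top dimension, so the bouquet is non-trivial.
\end{proof}

\begin{theorem}[\textbf{Brown's criterion}, {\cite[Corollary 3.3]{Brown}}]\label{brown}
Let $G$ act cellularly, with finite cell stabilizers, on a contractible complex
which is the union of cocompact invariant subcomplexes
$K_0\subset K_1\subset\cdots$. Suppose that for all large $k$, $K_k$ is obtained
from $K_{k-1}$, up to homotopy, by attaching a non-empty family of $n$-cells.
Then $G$ has type $F\!P_{n-1}$ but not $F\!P_n$, and $G$ is finitely presented if
$n\geq3$.
\end{theorem}

\begin{proof}[Proof of Corollary~\ref{B}]
The cubing $X_n$ is contractible. Let $K_k$ be the union of the cubes on which
$h\leq k$; it is cocompact by the proof of Theorem~\ref{A}. Up to homotopy, $K_k$
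is obtained from $K_{k-1}$ by coning off the descending links of the vertices of
height $k$ \cite{BB}. Now apply Lemma~\ref{chess} and Theorem~\ref{brown}.
\end{proof}

\section{Presentations and isoperimetric inequalities for $\ho_n$}\label{sec:iso}

Fix $n\geq3$, and let $G$ be the group presented in Theorem~\ref{C}. The
\emph{area} of a relation is the least number of defining relations needed to
derive it. The \emph{Dehn function} at $x$ is the largest area of a relation
$w=1$ with $|w|\leq x$. We write $f\preccurlyeq f'$ if
$f(x)\leq Cf'(Cx+C)+Cx+C$ for some $C$.

Send $g_i$ to the element of $\ho_n$ which shifts the line
\[
\dots,(1,2),(1,1),(i+1,1),(i+1,2),\dots
\]
one step to the right and fixes all other points. Send $\alpha$ to the
transposition of $(1,1)$ and $(1,2)$. The defining relations hold for these
permutations, so we obtain a homomorphism $G\to\ho_n$. The word
$s_k=g_1^{k-1}\alpha g_1^{1-k}$ maps to the transposition of $(1,k)$ and
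$(1,k+1)$.

\subsection{Coxeter relations}
The induction in the first lemma is taken from \cite{Lee}. The normal form in the
second is classical.

\begin{lemma}\label{rel}
The relations
\begin{gather}
g_is_k=s_{k+1}g_i,\label{shift}\\
s_k^2=(s_ks_{k+1})^3=[s_k,s_l]=1\qquad(|k-l|\geq2)\label{cox}
\end{gather}
hold in $G$. For $k,l\leq m$ they have area $O(3^m)$.
\end{lemma}

\begin{proof}
The defining relations give $s_1^2=(s_1s_2)^3=[s_1,s_3]=1$ and
$g_is_1g_i^{-1}=s_2$. After conjugating by powers of $g_1$, only \eqref{shift}
and $[s_1,s_l]=1$, $l\geq3$, remain. Let $a_k$ be the largest area of
\eqref{shift} over $i$, and let $b_l$ be the area of $[s_1,s_l]=1$; a priori
these may be infinite. Put $A_k=a_1+\cdots+a_k$.

Using $g_1g_2=s_1g_2g_1$ twice gives $g_1^2g_2g_1^{-2}=s_2s_1g_2$. This element
conjugates $s_1$ to $s_2s_1s_2s_1s_2=s_1$. Hence $\beta=\alpha^{g_1^2}$ commutes
with $g_2$. It also commutes with $\alpha$, and so with $g_2^k\alpha g_2^{-k}$ at
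a cost of $O(k+1)$ relations. The latter word is converted to $s_{k+1}$ at cost
$A_k$. Conjugating $[\beta,s_{k+1}]$ by $g_1^2$ gives
\[
b_{k+3}\leq2A_k+O(k+1)\qquad(k\geq0).
\]
For $i=1$, \eqref{shift} holds freely. For $i\neq1$ and $k\geq2$,
\[
g_is_kg_i^{-1}=(g_ig_1)s_{k-1}(g_ig_1)^{-1}
=(s_1g_1g_i)s_{k-1}(s_1g_1g_i)^{-1}=s_1s_{k+1}s_1^{-1}=s_{k+1},
\]
so $a_k\leq2+a_{k-1}+b_{k+1}$. Together these give $A_k\leq3A_{k-1}+O(k)$. Since
$A_1\leq1$, both $A_k$ and $b_k$ are $O(3^k)$.
\end{proof}

\begin{lemma}\label{sym}
A word of length $\ell$ in $s_1^{\pm1},\dots,s_m^{\pm1}$ which is trivial in
$\ho_n$ reduces to the empty word by $O(\ell m^2)$ relations \eqref{cox} with
indices at most $m$.
\end{lemma}

\begin{proof}
First replace each $s_k^{-1}$ by $s_k$. Call a word \emph{normal} if it is
$c_1\cdots c_m$, where each $c_j=s_js_{j-1}\cdots s_r$ for some
$1\leq r\leq j+1$ (the word is empty when $r=j+1$). For $k\leq j$, $O(m)$
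relations turn $c_js_k$ into
\begin{itemize}
\item $s_kc_j$, if $k<r-1$;
\item another word of the form $c_j$, if $k=r-1$ or $k=r$;
\item $s_{k-1}c_j$, if $k>r$.
\end{itemize}
A letter which emerges on the left has index at most $j-1$. So $O(m^2)$ relations
turn a normal word followed by a letter into a normal word, and $O(\ell m^2)$
relations normalize the given word. There are $(m+1)!$ normal words, and we have
just seen that they represent all permutations of $(1,1),\dots,(1,m+1)$. Hence
only the empty one is trivial.
\end{proof}

\subsection{Exponential isoperimetric inequalities for $\ho_n$}
Like Lee, we rewrite a trivial word inside a finite symmetric group. A long
positive prefix, as in the usual arguments with groups of fractions, keeps the
whole calculation on the first ray. For $a\in\Z_{\geq0}^{n-1}$ put
$u(a)=g_1^{a_1}\cdots g_{n-1}^{a_{n-1}}$ and $|a|=\sum a_i$. Let $e_i$ be the
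$i^{th}$ basis vector.

\begin{proof}[Proof of Theorems~\ref{C} and~\ref{D}]
The vectors $\varphi(g_i)$ are a basis of $\{m\in\Z^n:\sum m_i=0\}$. So, to see
that $G\to\ho_n$ is onto, it suffices to reach every permutation $f$ of finite
support. If $u=u(x,\dots,x)$ with $x$ large, then $ufu^{-1}$ is supported on the
first ray, and hence is a product of the $s_k$.

If $q$ is a positive word in the $g_i$, then $|q|$ uses of \eqref{shift} give
$q\alpha=s_{|q|+1}q$, and therefore $qg_jg_i=s_{|q|+1}\,qg_ig_j$ for $i\neq j$.
Moving $g_i$ leftwards to its place in $u(a)g_i$, we obtain
\begin{equation}\label{absorb}
u(a)\alpha^{\pm1}=s_{|a|+1}^{\pm1}u(a),\qquad
u(a)g_i=\tau\,u(a+e_i),\qquad
u(a+e_i)g_i^{-1}=\tau^{-1}u(a).
\end{equation}
Here $\tau$ is a word of length at most $|a|$ in $s_1,\dots,s_{|a|}$, and the
third identity is a rearrangement of the second. Each identity uses $O(|a|^2)$
defining relations and relations \eqref{shift} with $k\leq|a|$.

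Let $w$ be a word of length at most $x$ which is trivial in $\ho_n$. Applying
$\varphi$ shows that each $g_i$ has exponent sum zero in $w$. Put
$u=u(x,\dots,x)$, and absorb the letters of $w$ into $u$ one at a time by
\eqref{absorb}. The exponent vector $a$ stays non-negative, satisfies
$|a|\leq nx$, and returns to $(x,\dots,x)$. Thus $O(x^3)$ relations give
$uw=\sigma u$, where $\sigma$ is a word of length $O(x^2)$ in
$s_1^{\pm1},\dots,s_{nx+1}^{\pm1}$. The word $\sigma$ is trivial in $\ho_n$, so
by Lemma~\ref{sym} it is removed by $O(x^4)$ further relations.

By Lemma~\ref{rel}, $w=1$ in $G$, with area $O(x^43^{nx})$. Hence $G\to\ho_n$ is
an isomorphism, and $\delta_{\ho_n}(x)\preccurlyeq e^x$.
\end{proof}

\end{document}
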